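# Entropy of Timed Automata: 15 Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\varepsilon$-entropy of a timed language counts the bits needed to describe its words of duration at most $T$ with precision $\varepsilon$. Asarin, Degorre, Dima and Jacobo Inclán studied its rate per time unit as $T\to\infty$, the bandwidth, and showed that timed automata without silent transitions fall into three classes.

We determine the order of the $\varepsilon$-entropy uniformly in $T$ and $\varepsilon$ for all timed automata, silent transitions included. Exactly 15 orders occur, and recognizing each of them is PSPACE-complete. A pushdown stack adds exactly one order and makes the problem EXPTIME-complete. In particular, the bandwidth trichotomy extends to both models. An effective classification cannot also capture the constant factors: it is undecidable whether two timed automata have asymptotically equivalent entropies.

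The classes are characterized by eight patterns in an untimed language attached to the automaton. The proofs combine pumping with the Marcus–Tardos theorem.

## 1 Introduction

Counting the words of a formal language reveals gaps. Regular languages grow either polynomially or exponentially [12], and so do context-free ones [10, 15]. The alternative can be decided in polynomial time [14], and it fails for indexed languages [16].

For timed languages, growth per event was measured by volumes in [2]. Growth with duration is measured by the $\varepsilon$-entropy [19] of the words of duration at most $T$, for the pseudo-distance of [3]. Dividing by $T$ and letting $T\to\infty$ gives the *bandwidth* [17].

The work closest to ours is that of Asarin, Degorre, Dima and Jacobo Inclán [4]. They proved that a timed automaton without silent transitions is *meager*, *normal* or *obese*, with bandwidth $O(1)$, $\Theta(\log\frac1\varepsilon)$ or $\Theta(\frac1\varepsilon)$ respectively, and that finding the class is PSPACE-complete. They later computed the leading constant of the bandwidth in the meager [5] and obese [6] cases.

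These results concern durations that are arbitrarily long compared with $1/\varepsilon$. They do not give the size of a record of prescribed duration and precision. For example, a single word and the automata $\mathcal A_3$ and $\mathcal A_6$ of [4] all have bandwidth zero. Yet their entropies are $0$, $\Theta(1/\varepsilon)$ and $\Theta\big(\log\binom{T+1/\varepsilon}{T}\big)$. The trichotomy also excludes silent transitions. These increase expressive power [7], and making them visible can change the class.

In this paper we lift both restrictions.

- We find the order of the entropy for all large $T$ and small $\varepsilon$, with no relation between them. Timed automata have exactly 15 possible orders, and pushdown timed automata have 16 (Theorem 14).
- Recognizing any one class is PSPACE-complete, respectively EXPTIME-complete (Theorem 15).
- The bandwidth trichotomy holds with silent transitions and with a stack (Theorem 10).
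- Two further strengthenings fail. Equivalence of entropies up to a factor $1+o(1)$ is undecidable (Theorem 16), and indexed control allows a bandwidth $\Theta(\varepsilon^{-1/2})$ (Proposition 17).

Our proofs are independent of [4]. We draw a timed word as a matrix, with integer parts of dates as rows and fractional parts as columns. We use the known idea that a timed automaton only compares fractional parts with a few stored ones [8, 13]. Replacing short time intervals by their sets of letters comes from [3, 6]. The main new observation is that the matrices of a meager automaton avoid a fixed permutation matrix, so they can be counted by the theorem of Marcus and Tardos [20] and Klazar [18].

Section 2 sets up the tools and lists the classes. Section 3 separates the three bandwidths, and Section 4 refines them. Section 5 gives the classification and its limits. Some proofs are placed in the Appendix.

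## 2 Background and Problem Statement

### 2.1 Measuring information

A *timed word* over a finite alphabet $\Sigma$ is a sequence of *events* $w=(a_1,t_1)\dots(a_n,t_n)$ with $0\le t_1\le\dots\le t_n$. Its duration $\tau(w)$ is $t_n$, or $0$ if $w$ is empty. We write $L_T=\{w\in L:\tau(w)\le T\}$. A date $t$ has *round* $\lfloor t\rfloor$ and *phase* $t-\lfloor t\rfloor$. The word $w$ has $\lfloor\tau(w)\rfloor+1$ rounds.

The pseudo-distance $d(w,v)$ is the least $\delta\in[0,\infty]$ such that every event of either word is within $\delta$ of an event of the other with the same letter. It depends only on the sets of events, so we identify words with the same events.

The *entropy* $\mathcal H_\varepsilon(A)$ is the logarithm of the least number of closed $\varepsilon$-balls covering $A$. The *capacity* $\mathcal C_\varepsilon(A)$ is the logarithm of the largest number of elements of $A$ at pairwise distances $>\varepsilon$. Logarithms are binary. By [19],
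$$\mathcal C_{2\varepsilon}\le\mathcal H_\varepsilon\le\mathcal C_\varepsilon .$$
The *bandwidth* of $L$ is $\limsup_{T\to\infty}\mathcal H_\varepsilon(L_T)/T$. Languages to be classified are assumed nonempty.

### 2.2 Timed automata

A *timed automaton* (TA) [1] has finitely many locations and a finite set $X$ of clocks. Each edge carries a guard, a set of clocks to reset, and either a letter or no letter. In the latter case it is *silent*. Guards are conjunctions of comparisons of clocks with natural numbers. As in [4], locations may have initial, starting and final constraints of the same form. The language consists of the sequences of dated letters of accepting runs. We do not assume determinism.

In a *pushdown timed automaton* (PTA) [9], edges may also push or pop symbols from a finite stack alphabet. Accepting runs start and end with an empty stack. Every TA is a PTA.

### 2.3 Profiles

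A profile lists, for each round, some phases in increasing order, and says which of them are remembered in the next round.

**Definition 1.** A *position* is a subset of $\Sigma$ with two optional flags, *entry* and *exit*. It is *visible* if the subset is nonempty. A *row* is a nonempty sequence of positions, the first of which has both flags.

A *profile of width $m$* is a word $r_0\sharp\dots r_{n-1}\sharp$, with $n\ge1$, such that:

- each row has at most $m$ entries and at most $m$ exits;
- $r_j$ has as many exits as $r_{j+1}$ has entries.

The $k$-th exit of $r_j$ is *linked* to the $k$-th entry of $r_{j+1}$. The connected components of positions under links are called *threads*.

A *realization* gives each position a phase in $[0,1)$. Phases start at $0$ and strictly increase along each row, and they are constant on threads. The word of the realization has an event $(a,j+\theta)$ for each letter $a$ of a position of phase $\theta$ in row $j$.

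Realizations can be built row by row. In a new row only the entries have prescribed phases, and these are correctly ordered. Each other position can be chosen in an open interval. Thus any realization of the first rows extends to the whole profile. Also, every profile has a *generic* realization, in which distinct threads have distinct phases.

**Proposition 2.** For every PTA there is a context-free set $P$ of profiles of width $m=\#X+1$ whose realizations give exactly its language $L$. Each profile in $P$ has as many rows as its words have rounds. For a TA, $P$ is regular.

The proof is in Appendix A. We fix such $L$, $P$ and $m$ throughout Sections 3 and 4, and all implicit constants may depend on them.

Proposition 2 shows that $L$ is *invariant*: applying an increasing bijection of $[0,1)$ to all phases of a word of $L$ gives a word of $L$. So we may move the nonzero phases of a word freely in $(0,1)$, provided we keep their order and their equalities.

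### 2.4 Pictures

For integers $T,N\ge1$, cut $[0,1)$ into the *columns* $[c/N,(c+1)/N)$, $0\le c<N$. The *picture* of a word of duration $<T$ is the $T\times N$ matrix whose cell $(j,c)$ holds the set of letters occurring in round $j$ with phase in column $c$. Let $D(T,N)$ be the number of pictures of words of $L$, and let $h=\log D$.

**Lemma 3.** If $L$ is invariant and $N<1/\varepsilon\le N'$, then
$$h(\lfloor T\rfloor,N)\le\mathcal C_\varepsilon(L_T)\le\mathcal H_{\varepsilon/2}(L_T)\le h(\lfloor T\rfloor+1,N').$$

*Proof.* Take one word for each picture with $N$ columns. Move its phases in column $c$ into $[c/N,c/N+\delta)$, where $0<\delta<1/N-\varepsilon$. The resulting words belong to $L$ and are at pairwise distances $>\varepsilon$. This gives the first inequality.

For the last one, represent each picture by the word that has its letters at the centers of their cells. This word is within $1/(2N')$ of every word with that picture. ∎

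### 2.5 Tools from language theory

A language is *derived* if it is the image of $P$ under a nondeterministic finite transducer. Derived languages are context-free, and they are regular when $P$ is.

**Fact 4.** Let $K$ be context-free.

1. The vectors of letter counts of $K$ form a semilinear set [21]. Hence, if some letter occurs unboundedly often, then for every $k\ge1$ it occurs at least $k$ times in a word of length $O(k)$.
2. Either $K$ is *bounded*, that is, contained in some $u_1^*\cdots u_s^*$, or for every $k\geq1$ it has $2^k$ words of length $O(k)$ [10, 14, 15].

Let $K\subseteq(\bullet^*\Gamma)^+$, where $\Gamma$ is a finite set of *separators*. A word with $n$ separators has $n$ *blocks* of bullets, some possibly empty. A set $E$ of its blocks is *inflatable* if, for every $\ell$, some word of $K$ with the same sequence of separators has at least $\ell$ bullets in each block of $E$.

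**Lemma 5.** Let $K\subseteq(\bullet^*\Gamma)^+$ be context-free.

1. Each word of $K$ with $n$ blocks has an inflatable set outside which it has $O(n)$ bullets.
2. If inflatable sets have unbounded cardinality, then for every $k\ge1$ some word with $O(k)$ blocks has an inflatable set of at least $k$ blocks.

The proof is in Appendix A.

### 2.6 Central notion: the classes

We write $f\asymp g$ if $f/g$ lies between two positive constants whenever both arguments exceed some constant. **No relation between the arguments is assumed.** Put
$$\beta(k,n)=\min(k,n)\log(2+n/k),\qquad Z=\beta(T,N),\qquad B=\beta(T,N)+\beta(N,T).$$
The usual binomial estimates give
$$\beta(k,n)\asymp\log\sum_{i\le k}\binom ni,\qquad B\asymp\log\binom{T+N}{T}.$$
Moreover, $\beta(k,n)$ is $\Omega(\log n)$ and $O(n)$.

We say that $L$ has *class* $F$ if $1+\mathcal H_\varepsilon(L_T)\asymp F(T,N)$, where $N=1/\varepsilon$. We will show that the possible classes are those of Table 1.

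| | bounded in $N$ | logarithmic in $N$ | linear in $N$ |
|---|---|---|---|
| **bounded in $T$** | $1$ | $\log N$ | $N$ |
| **logarithmic in $T$** | $\log T$ | $\log T+\log N$; $\ \log T+Z$ (†); $\ B$ | $\log T+N$; $\ B+N$ |
| **linear in $T$** | $T$ | $T+\log N$; $\ T+B$; $\ T\log N$ | $T+N$; $\ T\log N+N$; $\ TN$ |

*Table 1. The classes, arranged by their growth in one variable when the other is fixed. The class (†) needs a stack.*

These 16 functions are pairwise inequivalent. Those sharing a box are separated along one of the curves $N=T$, $N=2^T$ and $T=2^N$.

Each function changes by a bounded factor when its arguments do. By Lemma 3 it therefore suffices to estimate $h(T,N)$, and capacity gives the same classes as entropy.

## 3 Distinguishing between Meager, Normal and Obese Automata

### 3.1 The renewal and flood patterns

A *coloring* of a profile gives each position a color $0$, $1$ or $2$. Colors start at $0$ and never decrease along each row, and they are constant on threads. A finite transducer can guess and check a coloring.

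Every realization induces the coloring $\theta\mapsto\lfloor3\theta\rfloor$. Conversely, working row by row, every coloring is induced by a realization that avoids the phases $\frac13$ and $\frac23$. Color 1 then represents the window $W=(\frac13,\frac23)$.

A boundary between consecutive rows is *free* if no link of color 1 crosses it. Free boundaries cut a colored profile into *episodes*. An episode is *productive* if it has a visible position of color 1. A row is *isolated* if it has no flagged position of color 1.

The *window language* is derived from the colored profiles of $P$ as follows. Keep each $\sharp$, write $\bullet$ for each visible position of color 1 in an isolated row, and erase everything else.

**Definition 6.** $P$ has *renewal* if its colored profiles have unboundedly many productive episodes. It has *flood* if its window language has inflatable sets of unbounded cardinality.

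### 3.2 Upper bounds

Clearly $h\le\#\Sigma\cdot TN$. We improve this when a pattern is absent.

**Proposition 7.** Without flood, $h=O(T\log N+N)$.

*Proof.* Derive a language $K$ from $P$ by keeping flagged positions and $\sharp$ as separators, replacing the other visible positions by $\bullet$, and erasing the rest.

Take a realization of a profile with at most $T$ rows. Its image in $K$ has at most $(2m+1)T$ blocks. By Lemma 5 it has an inflatable set $E$ with $O(T)$ bullets outside $E$.

The block before the first position of a row is always empty, so it is not in $E$. Thus each block of $E$ determines an open interval of phases. This interval runs from a flagged position to the next one in its row, or to $1$.

Let $c$ bound the cardinalities of inflatable sets of the window language. We claim that each phase lies in at most $c$ of these intervals.

Suppose that $k$ of them have a common point. They belong to distinct rows. After applying an increasing bijection to all phases, we may assume that they all contain $[\frac13,\frac23]$. For each $\ell$, inflatability gives a profile of $P$ with the same separators and at least $\ell$ bullets in each of these $k$ blocks. It has the same flagged positions and links, so we can give these positions the same phases as before.

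Unflagged positions are constrained only by their order. We can therefore put those of the $k$ blocks in $W$. The $k$ rows are then isolated, and each has at least $\ell$ visible positions of color 1. The total number of rows does not depend on $\ell$. So these rows form an inflatable set for the window language, and $k\le c$.

By the claim, the intervals of $E$ have total length at most $c$. Within their rows they meet at most $cN+2\#E=O(N+T)$ cells. The picture is determined by:

- the cells and letters of the $O(T)$ visible positions that are flagged or lie outside $E$;
- the first and last cells of the $O(T)$ intervals of $E$;
- the contents of the cells met by these intervals.

Listed row by row, the first two items take $O(T\log N)$ bits. The third takes $O(N+T)$ bits. ∎

We next use the following theorem [18, 20]. *For each permutation matrix there is a constant $c$ such that at most $c^n$ zero-one matrices of size $n\times n$ avoid it.* Here avoiding means that no submatrix has ones at all the places where the permutation matrix does.

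**Proposition 8.** Without renewal, the pictures of $L$, over all $T$ and $N$, have only $2^{O(r+s)}$ distinct submatrices of size $r\times s$. In particular, $h=O(T+N)$.

*Proof.* A *$k$-grid* in a matrix is a division of its rows into $k$ intervals and of its columns into $k$ intervals such that all $k^2$ zones have a nonempty cell.

Suppose that the picture of a realization has a $k$-grid, with $k\ge2$. The $k-1$ horizontal cuts are crossed by at most $m(k-1)$ links in total. So one of the $k-1$ vertical strips other than the first contains the phases of at most $m$ of these links.

Color positions $0$, $1$ or $2$ according as they lie to the left of, inside, or to the right of that strip. At least $k-1-m$ cuts are free. Every horizontal strip has a visible position of color 1, so there are at least $k-m$ productive episodes. Hence $k$ is bounded.

Fix $k$ such that no picture has a $k$-grid. The permutation matrix with ones at $(ik+j,\,jk+i)$, for $0\le i,j<k$, has a $k$-grid. So it is avoided by the occurrences of each letter in any submatrix of a picture. Pad the submatrix to a square with empty cells, and apply the theorem to each letter. ∎

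### 3.3 Lower bounds

**Proposition 9.** Renewal implies $h=\Omega(T\log N)$. Flood implies $h=\Omega(TN)$.

*Proof.* Call a column *inner* if it is contained in $W$. There are at least $N/3-2$ inner columns.

Assume renewal. A transducer can output $\sharp$ for each row and $\bullet$ for each productive episode. By Fact 4(1), some colored profile with at most $T$ rows has $k=\Omega(T)$ productive episodes. Realize it with color 1 in $W$.

No link of color 1 joins two episodes. So we may apply a different increasing bijection of $W$ to each episode. For each productive episode, choose an inner column and move all its phases of color 1 there. This gives at least $(N/3-2)^k$ pictures.

Assume flood. By Lemma 5(2), some colored profile with at most $T$ rows has $k=\Omega(T)$ isolated rows, each with at least $N$ visible positions of color 1. The constant in $\Omega(T)$ does not depend on $N$. Independently in each such row, these positions can be made to occupy any nonempty set of inner columns. This gives at least $(2^{N/3-2}-1)^k$ pictures. ∎

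Lemma 3 and Propositions 7–9 give the result of this section.

**Theorem 10.** The language of a PTA, possibly with silent transitions, is obese if $P$ has flood, normal if $P$ has renewal but no flood, and meager otherwise.

## 4 Distinguishing between Automata of the Same Bandwidth

### 4.1 Six more patterns

Let $w$ have $n$ rounds, and let $I\subseteq[0,1)$ be an interval, possibly a single phase. The *track* of $I$ in $w$ is the word $S_0\dots S_{n-1}$, where $S_j$ is the set of letters of round $j$ with phase in $I$.

The *track language* consists of all tracks in all words of $L$. By invariance, these are exactly the tracks of $[0,\frac13)$ and $[\frac13,\frac23)$, that is, of the colors 0 and 1. So the track language is derived.

The *load language* is derived by keeping each $\sharp$, writing $\bullet$ for each visible position, and erasing the other positions.

A row of a profile is *innovative* if it contains the first visible position of some thread. A transducer can recognize innovative rows. It remembers which of the at most $m$ threads crossing a boundary have already been visible.

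**Definition 11.** The eight *patterns* and their *terms* are as follows.

| Pattern | Condition | Term |
|---|---|---|
| duration | profiles have unboundedly many rows | $\log T$ |
| offset | some visible position is not the first of its row | $\log N$ |
| choice | the track language is not bounded | $T$ |
| crowd | rows have unboundedly many visible positions | $Z$ |
| burst | the load language has a nonempty inflatable set | $N$ |
| drift | profiles have unboundedly many innovative rows | $B$ |
| renewal | Definition 6 | $T\log N$ |
| flood | Definition 6 | $TN$ |

Let $\Phi$ be $1$ plus the sum of the terms of the patterns present in $P$.

### 4.2 Upper bound

**Proposition 12.** $h=O(\Phi)$.

*Proof.* Applying Lemma 5(1) to the load language gives:

$(*)$ Without burst, a word with at most $T$ rounds has $O(T)$ distinct dates.

We distinguish three cases.

**Case 1: flood or renewal.** With flood, use the trivial bound. With renewal and burst but no flood, use Proposition 7. With renewal and no burst, $(*)$ lets us list the nonempty cells row by row in $O(T\log N)$ bits.

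**Case 2: drift, but no renewal.** We select some *special* rows of each picture that determine the others. With choice, all $T$ rows are special.

Without choice, the tracks lie in some $u_1^*\cdots u_s^*$ with nonempty $u_i$. Each column of a picture then lies in $u_1^*\cdots u_s^*\emptyset^*$, where $\emptyset$ is the empty set of letters. Let $p$ be a common multiple of the lengths of the $u_i$. In a given column, cells $j$ and $j-p$ agree unless they belong to different factors of this expression. This happens for at most $sp$ values of $j$.

Declare row $j$ special if $j<p$ or if it differs from row $j-p$. There are at most $p+spN$ special rows, and they determine all the others.

A picture is now determined by its set of special rows, its set of nonempty columns, and the submatrix on these rows and columns.

- The first set takes $O(T)$ bits with choice, and $O(\beta(N,T))$ bits without.
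- The second takes $O(N)$ bits with burst, and $O(\beta(T,N))$ bits without, by $(*)$.
- The cardinalities of the two sets obey the same bounds. By Proposition 8, the submatrix takes a number of bits linear in these cardinalities.

Since $B=\beta(T,N)+\beta(N,T)$ is a term of $\Phi$, the total is $O(\Phi)$.

**Case 3: no drift.** Let $c$ bound the number of innovative rows. A thread that is visible outside these rows has an exit in one of them, so there are at most $cm$ such threads. In any realization, the track of every other single phase is empty outside the innovative rows. Hence the single phases of a word have at most $c'=cm+2^{c\#\Sigma}$ distinct tracks.

Describe the picture by two items: the list of these tracks that contain a letter, and for each column the sublist of those occurring in it.

The list always takes $O(T)$ bits. Without choice it takes $O(\log T)$ bits, because a bounded language has polynomial growth. Without duration it takes $O(1)$ bits.

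The sublists always take $O(N)$ bits. Without burst they take $O(Z)$ bits, by $(*)$. Without crowd, each listed track belongs to $O(1)$ phases, since these phases are all visible in a common row. Then only $O(1)$ columns are nonempty, and $O(\log N)$ bits suffice. Without offset, only column 0 can be nonempty, and $O(1)$ bits suffice.

So each of the two items takes $O(\Phi)$ bits. ∎

### 4.3 Lower bound

**Proposition 13.** $1+h=\Omega(\Phi)$.

*Proof.* We show that each pattern present forces its term. Renewal and flood are covered by Proposition 9.

*Duration.* By Fact 4(1), the possible numbers of rounds contain an infinite arithmetic progression. A picture determines the number of rounds, so $D=\Omega(T)$.

*Offset.* Take a word with a nonzero phase. Moving all its nonzero phases into one of the columns $1,\dots,N-1$ gives $N-1$ pictures.

*Choice.* By Fact 4(2), there are $2^{\Omega(T)}$ tracks of length at most $T$. By invariance, for $N\ge3$ each of them is displayed in column 0 or column 1 of a picture. A picture accounts for at most two tracks in this way.

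*Crowd and burst.* Suppose a word has at most $T$ rounds, one of which contains $k$ distinct nonzero phases. We can make these phases occupy any nonempty set of at most $k$ of the columns $1,\dots,N-1$. Hence
$$D\ge\sum_{1\le i\le k}\binom{N-1}{i}.$$
With burst, we can take $k=N$ as soon as $T$ exceeds a constant. With crowd, we can take $k=\Omega(T)$. Indeed, apply Fact 4(1) to the language derived by keeping every $\sharp$ and the bullets of one guessed row.

*Drift.* By Fact 4(1), some profile with at most $T$ rows has $k+1$ innovative rows, with $k=\Omega(T)$. In a generic realization it has $k$ nonzero phases whose first events are in distinct rounds. Their tracks are therefore distinct, and each contains a letter.

Put $N'=\lfloor(N-1)/2\rfloor$. Choose $i$ of these phases and $i$ of the odd columns $1,3,\dots,2N'-1$. Move the chosen phases, in order, into the chosen columns, and move all other phases into even columns. The nonempty odd columns of the picture reveal both choices. Thus
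$$D\ge\sum_i\binom ki\binom{N'}i=\binom{k+N'}{k},$$
and $h=\Omega(B)$. ∎

## 5 Assembling the Classification

### 5.1 Classifying automata according to their entropy

**Theorem 14.** For every nonempty language $L$ of a PTA, possibly with silent transitions,
$$1+\mathcal H_\varepsilon(L_T)\ \asymp\ 1+\mathcal C_\varepsilon(L_T)\ \asymp\ \Phi(T,1/\varepsilon).$$
The classes of PTA are exactly the 16 of Table 1. The classes of TA are exactly the 15 other than (†). In both models, every class is attained by a deterministic automaton without silent transitions.

*Proof.* The estimate follows from Lemma 3 and Propositions 12 and 13.

We list the possible sums $\Phi$. With flood, $\Phi\asymp TN$. With renewal and no flood, $T\log N$ absorbs every other term except $N$, which gives two classes. For the remaining sums we use
$$\log N=O(Z),\quad Z=O(N),\quad \log T+Z=O(B),\quad B=O(T+Z).$$

- With choice and burst, we get $T+N$.
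- With choice and no burst, we get $T$, $T+\log N$ or $T+B$.
- With burst and no choice, we get $N$, $\log T+N$ or $B+N$.
- With neither, we get $1$, $\log T$, $\log N$, $\log T+\log N$, $\log T+Z$ or $B$.

The order $Z$ alone cannot occur, since crowd with a bounded number of rows implies burst by the pigeonhole principle. For a TA, crowd always implies burst, since a long block in a regular language can be pumped. This excludes (†) for TA.

It remains to give examples. In the table below, an edge is written as (letter, guard, resets). All locations accept, and clocks start at $0$.

| Class | Automaton |
|---|---|
| $1$ | no edge |
| $\log N$ | one edge $(a,x<1,\emptyset)$ between two locations |
| $N$ | the loop $(a,x<1,\emptyset)$ |
| $\log T$ | the loop $(a,x=1,\{x\})$ |
| $T$ | the loops $(a,x=1,\{x\})$ and $(b,x=1,\{x\})$ |
| $B$ | the two-edge cycle $(a,x<1,\{x\})$, $(b,1<y<2,\{y\})$ |
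| $T\log N$ | the loop $(a,1<x<2,\{x\})$ |
| $TN$ | the loop $(a,\mathrm{true},\emptyset)$ |

Two of these need comment. The example for $B$ is $\mathcal A_6$ of [4]. Its $i$-th $b$ and $(i+1)$-th $a$ lie in round $i$. The phases of $a$ decrease, and those of $b$ form an arbitrary increasing sequence in $(0,1)$. Counting monotone sequences of columns gives $B$. The example for $T\log N$ has at most one event per round, and it allows all dates $3i/2+\delta_i$ with $0\le\delta_i<\frac12$.

Sums of these classes are obtained by unions over disjoint alphabets.

For (†), first push on a loop $(a,x<1,\emptyset)$, then pop on edges $(b,x=1,\{x\})$. A word has $k\ge1$ letters $a$ in round 0, followed by $b$ at the dates $1,\dots,k$. So
$$D=\sum_{1\le k<T}\ \sum_{1\le i\le k}\binom Ni,$$
and $h\asymp\log T+Z$. ∎

**Theorem 15.** For each class that occurs in the model, deciding whether a given automaton has that class is PSPACE-complete for TA and EXPTIME-complete for PTA. The same holds for being meager, normal or obese.

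The proof is in Appendix B.

### 5.2 Limits of the classification

Theorem 15 lets us decide whether two automata have the same entropy up to a constant factor. For the bandwidth, leading constants are computable in the cases treated in [5, 6]. One might therefore hope for an effective version of Theorem 14 up to a factor $1+o(1)$. No such version allows its answers to be compared.

**Theorem 16.** Given two meager TA with silent transitions, with languages $L$ and $L'$, it is undecidable whether
$$\mathcal H_\varepsilon(L_T)/\mathcal H_\varepsilon(L'_T)\to1\quad\text{as }\min(T,1/\varepsilon)\to\infty .$$
The same holds for capacity.

One might also hope to go beyond context-free control. As for untimed languages, the gap disappears at the indexed level.

**Proposition 17.** There are a one-clock TA and an indexed language $K$ such that the accepted words whose sequence of letters lies in $K$ form a language of bandwidth $\Theta(\varepsilon^{-1/2})$.

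Both results are proved in Appendix C.

## 6 Conclusion

Eight decidable patterns determine the entropy of a timed automaton up to a constant factor, at all large durations and fine precisions. The obese class of [4] remains a single class. The normal class splits into two, and the meager class into twelve, or thirteen with a stack. Silent transitions add no class.

We leave open whether Theorem 16 holds without silent transitions, and whether the list of classes stays finite when the stack can store phases.

## A Details on the tools

### A.1 Proof of Proposition 2

Let $M$ be the largest constant of the automaton. We regard an initial clock value $v$ as a reset at date $-v$.

A *full profile* is a profile with two additions.

- Each position carries a possibly empty sequence of edges, whose letters form its subset of $\Sigma$.
- Each clock has an *origin*. This consists of an entry of row 0 and an integer $a\ge0$, with $a\ge1$ unless the entry is the first position.

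A realization assigns dates to the edges. It also gives each clock the initial value $a-\theta$, where $\theta$ is the phase of its origin.

A full profile is *faithful* if, for each clock and each row $j\ge1$, the thread of the clock's last reset before row $j$ meets row $j$. If there is no such reset, we use the thread of the origin.

Every run comes from a realization of a faithful full profile of width $\#X+1$. As entries of row $j$, take $0$ and the phases of the last resets preceding the edges of round $j$, initial resets included. As exits, take the phases so defined for row $j+1$. Add positions for the remaining dates of edges in round $j$.

Conversely, consider a realization of a faithful full profile, and a moment with phase $\theta$. A clock last reset $a$ rounds earlier has value $a+\theta-\theta'$. Here $\theta'$ is the phase of *its position*, namely the position of the current row that lies in the thread of that reset. This value belongs to $(a-1,a)$, equals $a$, or belongs to $(a,a+1)$, according as its position is ahead, current or passed. Hence the truth of every clock constraint is independent of the realization. Either all realizations are accepting runs, or none is.

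An untimed automaton can read a profile, guess the origins and the edges one at a time, and check which case holds. It stores:

- the current location;
- the number of exits of the previous row, and the numbers of entries and exits read in the current row;
- for each clock, $\min(a,M+1)$ and whether its position is ahead, current or passed;
- for each clock, the ranks of its position among the entries and among the exits, as far as they are defined and known.

At a boundary between rows it checks that the position of every clock is an exit. This is faithfulness, and the exit ranks become the new entry ranks. Stack operations, if any, are executed as the edges are guessed. The result is a finite automaton for a TA and a pushdown automaton for a PTA.

Finally, a transducer deletes the rows after the last row with a visible position, always keeping row 0. Realizations of initial rows extend to the whole profile, so the set of timed words is unchanged. The resulting language is $P$. ∎

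### A.2 Proof of Lemma 5

Take a grammar for $K$ with $v$ nonterminals, none useless, in which every right-hand side is one terminal or two symbols. Call $Y$ *left-elastic* if $Y\Rightarrow^+\bullet^aY\bullet^b$ for some $a>0$ and $b\ge0$. Define *right-elastic* symmetrically.

A gap between letters belongs to block $s+1$ if it has $s$ separators to its left. Given a parse tree, *mark* the block of the gap just before the yield of each left-elastic node. Also mark the block of the gap just after the yield of each right-elastic node. Inserting the corresponding derivations at these nodes shows that the marked set is inflatable.

**(1)** Suppose a node and a proper descendant have the same nonterminal and the same number of separators in their yields. Replace the first subtree by the second. This removes a derivation $Y\Rightarrow^+\bullet^aY\bullet^b$, and so deletes bullets only from marked blocks. Surviving nodes keep the numbers of separators before and inside their yields, so no new block becomes marked. Repeat until no such pair is left.

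Now every subtree without separators has at most $2^v$ leaves. The nodes with a separator in their yield form a tree with $n$ leaves. This tree splits into at most $2n-1$ chains along which the number of separators is constant. Each chain has at most $v$ nonterminal nodes, and each of these has at most one child without separators.

So at most $cn$ bullets remain, where $c=2v2^v$. They include all the original bullets outside the marked blocks.

**(2)** Let $E$ be inflatable in a word with $n$ blocks. Inflate its blocks beyond $cn$. By the bound just proved, they are all marked in any parse tree of the inflated word. So inflatable sets have unbounded cardinality exactly when marked sets do.

Add a rule $Y\to\star Y$ for each left-elastic $Y$, and a rule $Y\to Y\star$ for each right-elastic $Y$. In the new language, the sets of blocks containing $\star$ are exactly the subsets of marked sets. Let a transducer keep the separators and one $\star$ from each such block, and call the result $K^\star$. Fact 4(1), applied to the letter $\star$ in $K^\star$, proves (2). ∎

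## B Proof of Theorem 15

**Upper bounds.** The automaton of Appendix A.1 and all our transducers have states and letters of polynomial length, even with constants in binary. For a TA, each derived language therefore has a finite automaton of exponential size, computable in polynomial space. For a PTA, it has a grammar computable in exponential time.

It thus suffices to decide each pattern in polylogarithmic space on finite automata, and in polynomial time on grammars.

- Offset is a nonemptiness test.
- Duration, crowd, drift and renewal say that some letter occurs unboundedly often in a derived language. After erasing the other letters, this is an infiniteness test.
- Choice is decidable in polynomial time on grammars [14]. In a trim finite automaton, it holds exactly when some state has two cycles with distinct labels of equal length [14]. This is a reachability test on pairs of states.
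- By Appendix A.2, burst holds exactly when the grammar of the load language has an elastic nonterminal. Flood holds exactly when $\star$ occurs unboundedly often in $K^\star$, where $K$ is the window language.

To find the elastic nonterminals, draw an arc from $Y$ to $Y'$ for each rule $Y\to UY'$ or $Y\to Y'U$ in which $U$ generates a word of $\bullet^+$. Then $Y$ is left-elastic exactly when it lies on a closed walk using an arc of the first kind. The right-elastic case is symmetric.

For a finite automaton we use its right-linear grammar. No nonterminal is then right-elastic, so $K^\star$ is again given by a finite automaton. In this case every step, including trimming and removing empty moves, reduces to graph reachability.

**Lower bounds.** Emptiness is PSPACE-hard for TA [1] and EXPTIME-hard for PTA [11]. We may assume a single initial state and no final clock constraints. Labeling each edge with its own letter makes the instance deterministic and removes silent transitions.

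From its accepting locations, add edges with a fresh letter to a new accepting location that has an unconstrained loop. The resulting language is either empty or of class $TN$.

Take its union, over disjoint alphabets, with a fixed example of a class $F\ne TN$. The union has class $F$ if the instance is empty, and class $TN$ otherwise. Both complexity classes are closed under complement, so all the stated problems are hard. ∎

## C Proofs on the limits of the classification

### C.1 Proof of Theorem 16

We reduce from Post's correspondence problem, with pairs $(u_i,v_i)$ of nonempty words over $\Gamma$. Let $\bar\Gamma$ be a disjoint copy of $\Gamma$, and let $R=\{u_i\bar v_i\}_i^*$. Let $\Lambda$ be a further alphabet of $q=4C^2$ *markers*, where $C=32(\#\Gamma+1)$.

**The languages.** A word belongs to $L$ if:

- it has exactly one event in each of its rounds;
- its sequence of letters lies in $\Lambda(R\Lambda)^*$;
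- the phases of its events in $\Lambda\cup\Gamma$ strictly increase, and so do those of its events in $\Lambda\cup\bar\Gamma$.

Thus all events before a marker have smaller phases than it, and all events after it have larger ones.

The events between consecutive markers form a *segment*. A segment is *matched* if its phases are distinct and its letters, sorted by phase, form a word of $\{a\bar a:a\in\Gamma\}^+$. A matched segment exists exactly when the instance has a solution.

Let $L'$ consist of the words of $L$ with no matched segment. If there is no solution, then $L=L'$.

**The automata.** A clock stores a phase if it is silently reset whenever it reaches 1. One such clock marks the integer dates. By recording which clocks have been reset in the current round, and testing whether they equal 0, a TA can compare the current phase with each stored one. Two stored phases suffice to recognize $L$.

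A nonempty segment is unmatched exactly when one of the following holds:

- two of its events have the same phase;
- its sorted word begins with a barred letter or ends with an unbarred one;
- two neighbors in its sorted word have neither the form $a\bar a$ nor the form $\bar ab$, with $a,b\in\Gamma$.

Each defect can be checked by comparing the events of the segment with at most two guessed phases. The automaton for $L'$ stores these by silent edges during the round of the preceding marker.

**Counting.** Let $D$ and $D'$ count the pictures of $L$ and $L'$. A picture is determined by a sequence of letters and two nondecreasing sequences of columns. Hence $\log D=O(T+N)$, and both languages are meager. Put
$$g=\limsup_n\frac{\log D(n,n)}n,\qquad g'=\limsup_n\frac{\log D'(n,n)}n .$$
Both numbers are finite. By Lemma 3 and the monotonicity of $D$ and $D'$ in $T$, they are also the upper limits of $\mathcal C_{1/n}/n$, and of $\mathcal H_{1/(2n)}/n$, on $L_n$ and $L'_n$. It suffices to show that a solution implies $g>g'$.

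Take $T=N=n$. A nondecreasing sequence of columns, of a given length at most $n$, can be chosen in at most $4^n$ ways. So the number of pictures with at most $n/2$ markers is at most
$$(2\#\Gamma+2)^n\,q^{n/2}\,16^n=(q/2)^n .$$
Words made only of markers give $D'(n,n)\ge q^n$. Hence at least half of the pictures of $L'$ have more than $n/2$ markers.

**Inserting solutions.** Fix a matched segment, and let $r-1$ be its number of events. For each picture of $L'$ with more than $n/2$ markers, fix a word of $L'$ with that picture. Measure phases in units of one column.

At a marker with round $t$ and phase $\xi$, define the following insertion.

1. Shift all later events by $r$ rounds and $r$ columns.
2. Put the fixed segment in rounds $t+1,\dots,t+r-1$. Give it the phases $\xi+1,\dots,\xi+r-1$, arranged so that it is matched.
3. Put a copy of the marker in round $t+r$ at phase $\xi+r$.

Insert at any $j$ of the original markers, and rescale the phases. This gives a word of $L$ with a picture of size $(n+jr)\times(n+jr)$.

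The old segments keep their order of phases and remain unmatched. So the inserted segments are exactly those whose events lie in distinct columns in a matched order. The new picture therefore determines both the old picture and the $j$ chosen markers. Hence
$$D(n+jr,\,n+jr)\ge\tfrac12\binom{\lceil n/2\rceil}{j}D'(n,n).$$
Taking $j=\lfloor\delta n\rfloor$ with $0<\delta<\frac12$, we obtain
$$(1+\delta r)\,g\ge g'+\delta\log\frac1{2\delta}.$$
Choose $\delta$ so small that $\log\frac1{2\delta}>rg'$. Then $g>g'$. ∎

### C.2 Proof of Proposition 17

Let $\varphi(b)=bab$ and $\varphi(a)=aaaa$, and put $K=\{\varphi^j(ba):j\ge0\}$. An indexed grammar generates $K$ by pushing $j$ indices and applying $\varphi$ at each pop. By induction,
$$\varphi^j(ba)=\prod_{i=1}^{2^j}b\,a^{4^{\nu(i)}},$$
where $2^{\nu(i)}$ is the largest power of two dividing $i$.

The TA emits $b$ at the start of each round and allows $a$ anywhere within the round. The resulting timed language is invariant.

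Fix $N\ge2$. For the word $\varphi^j(ba)$, the rows of the picture can be chosen independently, and row $i-1$ contributes $\Theta(\beta(4^{\nu(i)},N))$ bits. For $v<j$, a fraction $2^{-v-1}$ of the indices $i$ have $\nu(i)=v$. When $2^j\le T<2^{j+1}$, the pictures come from the first $j+1$ words of $K$, and the last of these contributes the most. Therefore $\limsup_T h(T,N)/T$ has the order of
$$\sum_{v\ge0}2^{-v}\beta(4^v,N)\ \asymp\ \sum_{4^v\le N}2^v\log\Big(2+\frac N{4^v}\Big)+\sum_{4^v>N}\frac N{2^v}\ \asymp\ \sqrt N .$$
By Lemma 3, the bandwidth is $\Theta(\varepsilon^{-1/2})$. ∎
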